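\documentclass[11pt]{article}

\usepackage{fullpage,latexsym,amsmath,amssymb}

\newcommand{\zo}{\{0,1\}}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\LDC}{\mbox{\rm LDC}}
\newcommand{\MEM}{\mbox{\rm MEM}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[1]{|#1\rangle\langle #1|}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}
{\noindent {\bf Proof. }}
{{\hfill $\Box$}\par\medskip}

\begin{document}

\title{Product Bounds for Error-Correcting Membership Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An error-correcting data structure for {\sc Membership} stores at most $s$ elements of an $n$-element universe.
It must answer every membership query with $p$ bit-probes, even after an adversary has flipped a $\delta$-fraction of its bits.
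De~Wolf bounded the optimal length from above by a \emph{product}, namely $O(\log n)$ times the length of a locally decodable code
for $O(s)$ bits. His lower bound was only the \emph{maximum} of $\Omega(s\log(n/s))$ and the length of such a code for $s$ bits.
We close this gap for two probes: for all $s$ and $n$, and all $\delta$ up to a constant,
the optimal length is $2^{\Theta(\delta s)}\,s\log(2n/s)$ up to a constant factor.
For every constant $p\geq 3$ and constant $\delta$ we prove the lower bound $\Omega((s/\log s)^{p/(p-2)}\log(2n/s))$,
which is the best known lower bound for locally decodable codes multiplied by $\log(2n/s)$.
We also strengthen the upper bound. The factor $\log n$ becomes $\log(2n/s)$, the error probability stays arbitrarily close
to that of the code, and one code that tolerates noise rate $1/\log(2n/s)$ can replace the separate codes of the product.
Whether the product is optimal for constant $p\geq 3$ remains open.
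\end{abstract}

\section{Introduction}

Storing a small subset of a large universe takes space for two separate reasons when the memory is unreliable.
First, the elements have long names: each of $s$ elements from a universe of size $n$ carries about $\log(n/s)$ bits of information.
Second, a decoder that looks at only a few bits of a corrupted memory needs a lot of redundancy, even when the universe is small.
This paper asks how the two costs combine. Is the redundancy paid for once, or is it paid for again on every bit of the names?

We work in the model of de~Wolf~\cite{wolf}. In the \emph{$s$-out-of-$n$ {\sc Membership}} problem, where $1\leq s\leq n$,
the data is a string $x\in\zo^n$ of Hamming weight $|x|\leq s$, a query is an index $i\in[n]=\{1,\ldots,n\}$, and the answer is $x_i$.

\begin{definition}\label{defds}
A \emph{$(p,\delta,\eps)$-error-correcting data structure} of length $N$ for this problem consists of an encoding $x\mapsto\phi(x)\in\zo^N$
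and a randomized decoder. Given $i\in[n]$ and access to any word that differs from $\phi(x)$ in at most $\delta N$ positions,
the decoder probes at most $p$ bits of that word, and outputs $x_i$ with probability at least $1-\eps$.
For $s=n$, such a structure is called a \emph{$(p,\delta,\eps)$-locally decodable code} (LDC) for $s$ bits~\cite{kt}.
\end{definition}

Let $\MEM(p,s,n)$ and $\LDC(p,s)$ be the smallest possible lengths, with $\delta$ and $\eps$ left implicit.
The main result of~\cite{wolf}, combined with two easy lower bounds from the same paper, is
\begin{equation}\label{eqold}
\max\left\{\LDC(p,s),\ \Omega(s\log(n/s))\right\}\ \leq\ \MEM(p,s,n)\ \leq\ O(\LDC(p,1000s)\log n).
\end{equation}
More precisely, the upper bound turns a $(p,100\delta,1/100)$-LDC into a $(p,\delta,49/100)$-error-correcting data structure.

The two sides of~(\ref{eqold}) give different answers to our question.
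For example, take $p=2$, where $\LDC(2,s)=2^{\Theta(s)}$~\cite{kw}, and let $n$ grow.
Then~(\ref{eqold}) places the coefficient of $\log n$ anywhere between $\Omega(s)$ and $2^{O(s)}$.
In particular, it allows structures of length $2^{O(s)}+O(s\log n)$, which would make error correction essentially free in large universes.
As far as we know, this has not been ruled out for any constant $p\geq 2$. We rule it out for all of them.

\paragraph{Comment on notation.}
Logarithms are to base 2, and throughout the paper
$$
b=\log(2n/s)\geq 1.
$$
There are $2^{\Theta(sb)}$ data items. Explicitly, there are at least $(\floor{n/s}+1)^s\geq 2^{sb/2}$ of them,
so every data structure with $\eps<1/2$ has
\begin{equation}\label{eqcount}
N\geq sb/2.
\end{equation}
Encodings may be non-linear, and decoders may be adaptive and may err on uncorrupted words.

\subsection{Our results}

\subsubsection{Two probes}
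For two probes we find the optimal length as a function of the set size, the universe size, and the noise rate.
Fix $\eps\in(0,1/2)$. Theorem~\ref{thtwo} gives constants $c,c'>0$ such that, for all $s\leq n$ and all $0\leq\delta\leq\eps/3$,
$$
c\,2^{c\delta s}\,s\log(2n/s)\ \leq\ \MEM(2,s,n)\ \leq\ c'\,2^{c'\delta s}\,s\log(2n/s).
$$
Thus noise multiplies the information-theoretic minimum by $2^{\Theta(\delta s)}$, however large the universe is.
At a constant noise rate the length is $2^{\Theta(s)}\log(2n/s)$, and the lower bound on the coefficient of $\log n$
goes up from linear to exponential in $s$.

\subsubsection{More probes}
For every constant $p\geq 3$, and constant $\delta>0$ and $\eps<1/2$, Theorem~\ref{thlower} gives
$$
\MEM(p,s,n)\ \geq\ \Omega\left((s/\log s)^{p/(p-2)}\log(2n/s)\right).
$$
The factor $\log(2n/s)$ is optimal, by the upper bound below.
The other factor is the best known lower bound on $\LDC(p,s)$~\cite{kw,jm}, so it cannot be improved for all $n$
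without progress on locally decodable codes.
It matters here that we lose only a power of $\log s$. The usual proofs for LDCs lose a power of $\log N$,
and in our setting $N$ can be arbitrarily large compared to $s$.

Theorem~\ref{thlower2} extends the bound to all noise rates, which also says something about ordinary codes.
For instance, a 3-probe LDC for $k$ bits with constant $\eps$ and $\delta k\geq 2$ has length $\Omega(\delta^2k^3/\log^3(\delta k))$.
The bound of Janzer and Manohar~\cite{jm} has $\delta^8$ in place of $\delta^2$.

\subsubsection{Upper bounds}
For any number of probes, Theorem~\ref{throws} gives
$$
\MEM(p,s,n)\ \leq\ O\left(\LDC(p,O(s))\log(2n/s)\right),
$$
with a constant-factor loss in the noise rate and an arbitrarily small additive loss in the error probability.
Under exactly the hypothesis of~\cite{wolf}, the error probability is $0.044$ instead of $0.49$.%
\footnote{A variant with error probability below $0.2$ is sketched in~\cite{wolf}. Theorem~\ref{throws} is a fairly direct refinement of that construction.}

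Theorem~\ref{thlownoise} weakens the hypothesis when $p$ is constant.
It needs just one LDC, for $O(sb)$ bits, that tolerates the much smaller noise rate $\Omega(1/b)$.
From this it builds a data structure that is at most twice as long and tolerates a constant noise rate.
Writing $O(b)$ codes for $O(s)$ bits side by side is one way to get such an LDC, so the product bound is a special case.

The statement one would most like to have is that $\LDC(p,\Theta(s))\log(2n/s)$ is the right order of magnitude for every $p$.
Our results prove this for $p=2$, and whenever $p$ is large enough to allow LDCs of constant rate.
We do not prove it for constant $p\geq 3$. Section~\ref{secfuture} explains what it would entail.

\subsection{Related work}

\paragraph{Data structures for {\sc Membership}.}
Without noise, Buhrman, Miltersen, Radhakrishnan, and Venkatesh~\cite{bmrv} achieve length $O(s\log n)$ with one probe.
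Both the construction in~\cite{wolf} and ours start from theirs.
Chen, Grigorescu, and de~Wolf~\cite{cgw} relax Definition~\ref{defds} by letting the decoder give up on a few queries.
They obtain length $O(s^{1+\eta}\log n)$ with a number of probes that is constant for each $\eta>0$.
Our lower bounds concern the unrelaxed model.

\paragraph{Constructions of locally decodable codes.}
Ball, Podolskii, and Prior~\cite[Theorem~3]{bpp} recently improved on Efremenko's 3-probe codes~\cite{efremenko}.
Their shortest binary code has length $2^{2^{O((\log\log k)^2)}}$ for $k$ bits, and error probability $1/4+3\delta+o(1)$.
That is too much error for the theorem of~\cite{wolf}, but Theorem~\ref{throws} applies.
For $\eps=1/3$ and small constant $\delta$ it yields
$\MEM(3,s,n)\leq 2^{2^{O((\log\log s)^2)}}\log(2n/s)$.
Kopparty, Meir, Ron-Zewi, and Saraf~\cite{kmrs} give a family of constant-rate LDCs with $2^{O(\sqrt{\log k\log\log k})}$ probes.
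With these, Theorem~\ref{throws} meets the counting bound~(\ref{eqcount}) up to a constant factor, for every universe size.

\paragraph{Lower bounds for locally decodable codes.}
Katz and Trevisan~\cite{kt} proved the first superlinear bounds, and we use their idea of ignoring positions that are probed too often.
Kerenidis and de~Wolf~\cite{kw} proved the bound $2^{\Omega(k)}$ for $p=2$ and $\Omega((k/\log k)^{p/(p-2)})$ for even $p\geq 4$.
They turn a codeword into a small quantum state and apply Nayak's random access code bound~\cite{nayak}.
We follow that plan and use a weighted form of their measurement.
Our states have very little entropy per qubit, like those used for fingerprinting in~\cite{al}, and our tests make very few false positives.
These two features produce the extra factor $b$.

For odd $p$, the exponent $p/(p-2)$ was reached by Alrabiah, Guruswami, Kothari, and Manohar~\cite{agkm} for $p=3$,
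and in general by Janzer and Manohar~\cite{jm} and by Basu, Hsieh, Kothari, and Lin~\cite{bhkl}.
From~\cite{agkm} we take the ideas of multiplying two parities that share a position and of discarding high-degree subsets.
From~\cite{jm} we take the extra variables for frequently occurring sets, along with their thresholds.
Those proofs apply Cauchy--Schwarz to a uniformly random message. This gives a constant correlation on an average query,
whereas we need a false positive rate that is polynomially small in $s/n$.
We replace that step by the perceptron algorithm~\cite{novikoff}, and put the list of its mistakes into the encoding.
Encoding a learner by its mistakes is a known device in learning theory~\cite{fw} and in quantum communication~\cite{aaronson}.

\section{Upper bounds for {\sc Membership}}\label{secupper}

\subsection{Noiseless case: a rectangular BMRV structure}

We need the structure of~\cite{bmrv} in the shape of a table with $d$ rows and $a$ columns, in which every query owns one cell of each row.
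Let $\eta\in(0,1/2)$. Call a pair of integers $(a,d)$ \emph{admissible} for $(s,n,\eta)$ if
$$
a\geq\frac{24s}{\eta},\qquad d\geq\frac{2}{\eta},\qquad d\log\frac{\eta a}{12s}\geq\frac{12b}{\eta}.
$$
The main example is $a=\ceil{24s/\eta}$ and $d=\ceil{12b/\eta}$.
We state the lemma for a universe of size $2n$, so that we can afford to discard half of it later.

\begin{lemma}\label{lemtable}
Let $(a,d)$ be admissible, and choose $h_k(i)\in[a]$ uniformly and independently for all $k\in[d]$ and $i\in[2n]$.
With probability at least $9/10$ the following holds.
For every $x\in\zo^{2n}$ with $|x|\leq s$ there is a table $w\in\zo^{[d]\times[a]}$ of weight at most $sd$ such that,
for every $i\in[2n]$, we have $w_{k,h_k(i)}=x_i$ for at least $(1-\eta)d$ of the rows $k$.
\end{lemma}

The proof is the expander argument of~\cite{bmrv} with different parameters; see Appendix~\ref{apptable}.

\subsection{Noisy case: one code for each row}

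Say that a code has \emph{error profile} $(\eps,\alpha)$ if, for every $\delta\in[0,1]$, its decoder errs with probability
at most $\eps+\alpha\delta$ when a $\delta$-fraction of the codeword is corrupted.
Every $(p,\delta_0,\eps)$-LDC has error profile $(\eps,1/\delta_0)$.

\paragraph{Construction.}
Take $a=\ceil{24s/\eta}$ and $d=\ceil{12b/\eta}$, and fix functions $h_k$ for which the conclusion of Lemma~\ref{lemtable} holds.
To store $x$, pad it with zeros, form its table $w$, and encode each row with a code of error profile $(\eps,\alpha)$.
On query $i$, choose $k\in[d]$ uniformly and decode bit $h_k(i)$ from the $k$th codeword.

\paragraph{Analysis.}
The chosen cell differs from $x_i$ with probability at most $\eta$.
If a $\delta_k$-fraction of the $k$th codeword is corrupted, then we misread the cell with probability at most
$\frac{1}{d}\sum_k(\eps+\alpha\delta_k)\leq\eps+\alpha\delta$. This proves:

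\begin{theorem}\label{throws}
Suppose there is a code of length $\ell$ for $\ceil{24s/\eta}$ bits with a $p$-probe decoder of error profile $(\eps,\alpha)$.
Then there is a data structure of length $\ell\ceil{12b/\eta}$ for $s$-out-of-$n$ {\sc Membership}
that is $(p,\delta,\eps+\eta+\alpha\delta)$-error-correcting for every $\delta$.
\end{theorem}

Given a $(p,100\delta,1/100)$-LDC for $1000s$ bits, we can take $\eta=0.024$. The result has length $\ell\ceil{500b}$ and error probability $0.044$.

\subsection{Noisy case: one low-noise code for the whole table}

Next we protect the whole table at once, using a structure that tolerates a noise rate of only about $1/d$.
The adversary can then destroy any single cell cheaply. However, a query has $d$ random cells to choose from,
and we will arrange that their decoders together probe a constant fraction of the memory.

\paragraph{Construction.}
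Let $(a,d)$ be admissible. Start from a $(p,\delta_0,\eps)$-error-correcting data structure of length $\ell$ for
$sd$-out-of-$ad$ {\sc Membership}, and identify its universe with $[d]\times[a]$.
Its decoder for a cell $j$ is a random decision tree with at most $P=2^p$ internal nodes.
Let $\pi_j(u)$ be the probability that position $u$ occurs in this tree, so $\sum_u\pi_j(u)\leq P$.
At most $\delta_0\ell$ positions have $\pi_j(u)>P/(\delta_0\ell)$. We let the decoder assume that these bits are 0 instead of probing them.
On uncorrupted words the modified decoder still errs with probability at most $\eps$,
and now $\pi_j(u)\leq P/(\delta_0\ell)$ for all $j$ and $u$.

Let $\pi(u)$ be the average of $\pi_j(u)$ over all cells $j$.
To store $x$, encode its table with the given structure and repeat position $u$ exactly $r_u=1+\floor{\ell\pi(u)/P}$ times.
The total length is at most $2\ell$.
On query $i$, choose $k\in[d]$ uniformly and run the modified decoder for the cell $(k,h_k(i))$, using a uniformly random copy of each position.

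\paragraph{Analysis.}
Position $u$ occurs in the tree for query $i$ with probability $\rho_i(u)=\frac{1}{d}\sum_k\pi_{(k,h_k(i))}(u)$.
Over the random choice of the $h_k$, this has mean $\pi(u)$ and variance at most $\pi(u)P/(\delta_0\ell d)$.
Put $m=\min\{1,\delta_0d\}$. Since $\pi(u)/r_u\leq P/\ell$, we get
$$
\Exp\left[\sum_u\frac{\rho_i(u)^2}{r_u}\right]
\leq\frac{P}{\ell}\sum_u\left(\pi(u)+\frac{P}{\delta_0\ell d}\right)\leq\frac{2P^2}{\ell m}.
$$
Call $i\in[2n]$ \emph{good} if $\sum_u\rho_i(u)^2/r_u\leq 8P^2/(\ell m)$.
By Markov's inequality each $i$ is good with probability at least $3/4$, and hence with probability at least $1/2$ there are at least $n$ good indices.
Fix the $h_k$ so that both this and the conclusion of Lemma~\ref{lemtable} hold, and use $n$ good indices as the universe.

Suppose the adversary corrupts $e_u\leq r_u$ copies of position $u$, where $\sum_u e_u\leq 2\delta\ell$.
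By Cauchy--Schwarz, the probability that the tree uses a corrupted copy is at most
$$
\sum_u\rho_i(u)\frac{e_u}{r_u}\leq\sqrt{\sum_u\frac{\rho_i(u)^2}{r_u}}\sqrt{\sum_u e_u}\leq 4P\sqrt{\delta/m}.
$$
We choose $\delta$ to make this equal to $\eta$. Adding the error $\eta$ of the table and the error $\eps$ of the modified decoder gives:

\begin{theorem}\label{thlownoise}
Let $(a,d)$ be admissible for $(s,n,\eta)$, and let $\delta_0>0$. Suppose there is a $(p,\delta_0,\eps)$-error-correcting data structure
of length $\ell$ for $sd$-out-of-$ad$ {\sc Membership}, for instance an LDC for $ad$ bits.
Then there is a $(p,\delta,\eps+2\eta)$-error-correcting data structure of length at most $2\ell$ for $s$-out-of-$n$ {\sc Membership}, where
$\delta=\eta^2\min\{1,\delta_0d\}/4^{p+2}$.
\end{theorem}

\section{Lower bounds for {\sc Membership}}\label{seclower}

We first treat constant noise rates. Until Section~\ref{ssecallnoise}, constants may depend on $p$, $\delta$, and $\eps$, but never on $s$ or $n$.

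\begin{theorem}\label{thlower}
Fix $p\geq 2$, $\delta>0$, and $\eps<1/2$. There is a $c>0$ such that, for all $2\leq s\leq n$,
every $(p,\delta,\eps)$-error-correcting data structure for $s$-out-of-$n$ {\sc Membership} has length
$$
N\geq c\,2^{cs}\,b\quad\mbox{if }p=2,\qquad\qquad N\geq c\,(s/\log s)^{p/(p-2)}\,b\quad\mbox{if }p\geq 3.
$$
\end{theorem}

The idea is as follows. A query can be answered with error probability $2^{-10b}$ from a sample of $O(b)$ parities, each of $p$ stored bits.
We build one quantum state from which such a sample can be drawn for any query.
Because the state answers queries so reliably, it must have entropy $\Omega(sb)$.
On the other hand, its entropy will be at most $b$ times a slowly growing function of $N/b$. Hence $N/b$ is large.

\subsection{From data structures to quantum states}

For a string $y$ of signs and a set $T$ of positions, write $y_T=\prod_{u\in T}y_u$. Also write $\chi_i=2x_i-1$.
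We start with a normal form. Unlike the usual one for LDCs it holds for every $x$, and not just on average.
The proof is in Appendix~\ref{appnormal}.

\begin{lemma}\label{lemnormal}
There are constants $\gamma\in(0,1)$ and $\kappa\geq 1$ such that every $(p,\delta,\eps)$-error-correcting data structure of length $N$
gives rise to the following: an integer $M$ with $N\leq M\leq O(N)$; a set $V$ with $|V|\leq\kappa M$;
a string $y=y(x)\in\{\pm1\}^V$ for each data item $x$; and for each $i\in[n]$ a family $H_i$ of $M$ disjoint $p$-element subsets of $V$,
not depending on $x$. For all $x$ and $i$ they satisfy
\begin{equation}\label{eqmargin}
\chi_i\sum_{T\in H_i}y_T\geq\gamma M.
\end{equation}
\end{lemma}

We call the members of the $H_i$ \emph{edges}.
The next lemma is a sparse variant of Nayak's bound~\cite{nayak}. The facts about von Neumann entropy that it uses
can be found in~\cite[Chapters 11 and 12]{nc}.

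\begin{lemma}\label{leminfo}
Let $s\geq 2^{10}$. Suppose there are states $\ket{\psi_x}$, one for each data item, and a quantum test for each $i\in[n]$.
Suppose test $i$ accepts $\ket{\psi_x}$ with probability at least $1/4$ if $x_i=1$, and at most $2^{-10b}$ if $x_i=0$.
Then for some distribution on $x$, the outcome of measuring $\ket{\psi_x}$ in the computational basis has Shannon entropy at least $sb/2^{14}$.
\end{lemma}

\begin{proof}
Take $s'=\floor{s/2^{10}}\geq s/2^{11}$ disjoint subsets of $[n]$, each of size $m=\floor{2^{10}n/s}$.
Note that $\max\{10,b\}\leq\log m\leq 10b$.
Pick $X_j$ uniformly from the $j$th subset, independently for all $j$.
Let $x$ be the indicator of $\{X_1,\ldots,X_{s'}\}$, and let a register $B$ hold $\ket{\psi_x}$.
Consider the measurement that reads $X_j$ and applies test number $X_j$ to $B$.
On the joint state of $X_j$ and $B$ it accepts with probability at least $1/4$.
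On the product of their marginals it accepts with probability at most $1/m+2^{-10b}\leq 2/m$.
By monotonicity of relative entropy,
$$
I(X_j:B)\geq\frac{1}{4}\log\frac{m}{2}-1\geq\frac{\log m}{8}\geq\frac{b}{8}.
$$
The $X_j$ are classical and independent, so $S(B)\geq I(X_1\ldots X_{s'}:B)\geq\sum_jI(X_j:B)\geq s'b/8$.
Finally, the outcome of measuring $B$ in an orthonormal basis has entropy at least $S(B)$.
\end{proof}

A qubit of \emph{rate} $\beta\in(0,1)$ and \emph{sign} $y\in\{\pm1\}$ is the state $\sqrt{1-\beta}\,\ket{0}+y\sqrt{\beta}\,\ket{1}$.
Whatever its sign, measuring it in the computational basis gives entropy at most $\beta\log(e/\beta)$.
A set $W$ of such qubits, with rates $\beta_u$ and signs $y_u$, is in the state
$$
\ket{\psi}=\sum_{S\subseteq W}\sqrt{\mu(S)}\,y_S\ket{S},\qquad\mbox{where }\mu(S)=\prod_{u\in S}\beta_u\prod_{u\in W\setminus S}(1-\beta_u).
$$

\begin{lemma}\label{lempairs}
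Consider a list of pairs $\{S,S'\}$ of distinct subsets of $W$, with repetitions allowed and with a nonnegative weight on each entry.
Suppose that for every $S$, the entries containing $S$ have total weight at most $2\mu(S)$.
Then there is a measurement, not depending on the signs, that selects each entry with probability equal to its weight and
correctly reports its value $y_Sy_{S'}$. With the remaining probability it reports nothing.
\end{lemma}

\begin{proof}
For an entry $\{S,S'\}$ of weight $\omega$, use the two measurement operators $\omega\ketbra{v_\pm}$, where
$\ket{v_\pm}=\frac{1}{2}\left(\mu(S)^{-1/2}\ket{S}\pm\mu(S')^{-1/2}\ket{S'}\right)$.
We have $\langle v_\pm|\psi\rangle=(y_S\pm y_{S'})/2$, so the outcome labeled $y_Sy_{S'}$ has probability $\omega$ and the other has probability 0.
The two operators sum to $\frac{\omega}{2}\left(\ketbra{S}/\mu(S)+\ketbra{S'}/\mu(S')\right)$.
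Hence all operators together sum to at most the identity, and can be completed to a POVM.
\end{proof}

We will often use a list with one entry. Let $A$ and $B$ be disjoint nonempty sets of qubits, at most $p$ in total, with rates at most $1/(2p)$.
Then $\prod_{u\in A\cup B}(1-\beta_u)\geq 1/2$. So by measuring only these qubits, we can learn $y_Ay_B$ with any prescribed probability
\begin{equation}\label{eqonepair}
\omega\leq\min\Big\{\prod_{u\in A}\beta_u,\ \prod_{u\in B}\beta_u\Big\}.
\end{equation}

\paragraph{Parameters.}
Fix a data structure and apply Lemma~\ref{lemnormal}. Define the constants
$$
r=\floor{p/2},\qquad R=2\kappa/\gamma,\qquad\lambda=2^{r+4}R,\qquad C=12(16\lambda/\gamma)^2,
$$
and put
$$
q=Cb/M,\qquad\beta=q^{2/p},\qquad\Lambda=\log(e/q),\qquad t=\ceil{\Lambda\beta/q}.
$$
For bounded $s$, Theorem~\ref{thlower} follows from~(\ref{eqcount}). Also, (\ref{eqcount}) gives $q\leq 2C/s$.
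So we may assume that $s\geq 2^{10}$ and that $q$ is below any constant we like. In particular $q\leq\beta\leq 1/(2p)$.

It suffices to prove
\begin{equation}\label{eqgoal}
t=\Omega(s).
\end{equation}
Indeed, with $L=1/q$ this says $L^{1-2/p}\log(eL)=\Omega(s)$.
For $p=2$ we get $eL\geq 2^{\Omega(s)}$. For $p\geq 3$, either $L\geq s^3$ or $\log(eL)=O(\log s)$,
and in both cases $L=\Omega((s/\log s)^{p/(p-2)})$. Since $N=\Omega(M)=\Omega(Lb)$, the theorem follows.

We need one tail bound. Let $Z$ be a sum of independent terms of absolute value at most $\lambda$,
where the expected number of nonzero terms is at most $qM$.
From $e^z\leq 1+z+z^2$ for $|z|\leq 1$ we get $\Exp[e^{\theta(Z-\Exp Z)}]\leq e^{\theta^2\lambda^2qM}$ for $|\theta|\leq 1/\lambda$.
Taking $\theta=\pm\gamma/(16\lambda^2)$ gives
\begin{equation}\label{eqtail}
\Pr\left[|Z-\Exp Z|\geq\gamma qM/8\right]\leq 2e^{-\gamma^2qM/(16\lambda)^2}=2e^{-12b}\leq\frac{1}{2}\,2^{-10b}.
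\end{equation}

\subsection{An even number of probes}

Let $p=2r$, so $q=\beta^r$. The state $\ket{\psi_x}$ has one qubit of rate $\beta$ and sign $y_u$ for each $u\in V$.
Test $i$ splits every $T\in H_i$ into two halves and uses~(\ref{eqonepair}) to learn $y_T$ with probability $q$.
These measurements act on disjoint parts of a product state, so their outcomes are independent.
The test accepts if the sum $Z$ of the values it learned is positive.
By~(\ref{eqmargin}) we have $\chi_i\Exp Z\geq\gamma qM$, so by~(\ref{eqtail}) the test errs with probability at most $2^{-10b}$.
Lemma~\ref{leminfo} now gives
$$
sb/2^{14}\leq|V|\,\beta\log(e/\beta)\leq\kappa M\beta\Lambda\leq\kappa\,tqM=\kappa C\,tb,
$$
which is~(\ref{eqgoal}).

\subsection{An odd number of probes}

Let $p=2r+1$, so $q=\beta^{r+1/2}$. We may assume $t\leq s$, since otherwise~(\ref{eqgoal}) holds.
As $q\to 0$ we have $t\to\infty$ and $t\beta^r\leq 2\Lambda q^{1/p}\to 0$. So we may also assume
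\begin{equation}\label{eqsmall}
R/t\leq\gamma/2\qquad\mbox{and}\qquad t\beta^r\leq\gamma/(8\lambda).
\end{equation}
Split each edge $T$, once and for all, into a \emph{head} $u(T)$ and two \emph{halves} of size $r$.
We can learn the parity of the two halves with probability $\beta^r$, which is more than we need.
But including the head would lower the probability to $\beta^{r+1}$, which is too little.
We will instead cancel the head against edges of other queries, whose answers are given to the test as advice.

\paragraph{Choosing the advice.}
Fix $x$. We go through $i=1,\ldots,n$ once, maintaining a multiset of edges called the \emph{pool}.
It starts empty, and each of its edges $T'$ carries a sign $\sigma(T')$.
For $1\leq k\leq r$, a set $Q\subseteq V$ of size $k+1$ is \emph{full} if it is contained in at least
$$
\Delta_k=\ceil{\Lambda\beta^{k-r}}
$$
pool edges. When we reach $i$, call $T\in H_i$ \emph{blocked} if it contains a full set, and \emph{free} otherwise.
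Using the current pool, define
$$
f(u)=\frac{R}{t}\sum_{T'\text{ in the pool}:\ u(T')=u}\sigma(T')\,y_{T'},\qquad\qquad
G_i=\sum_{T\in H_i\text{ blocked}}y_T+\sum_{T\in H_i\text{ free}}f(u(T))\,y_T.
$$
If $\chi_iG_i<\gamma M/2$, we call $i$ a \emph{mistake}, and add all free edges of $H_i$ to the pool with sign $\chi_i$.
Otherwise we do nothing. Let $J$ be the set of all mistakes.
The \emph{advice} consists of $J$ and the bits $x_j$ for $j\in J$.
From the advice alone one can reconstruct the pool, its signs, and the full sets, at every moment of the process.

\begin{lemma}\label{lempool}
We have $|J|\leq t$. Every point of $V$ lies in at most $t$ pool edges.
For $1\leq k\leq r$, every set of size $k+1$ lies in at most $\Delta_k$ pool edges, and at most $2^ptM/\Delta_k$ such sets ever become full.
\end{lemma}

\begin{proof}
Consider the potential $\|\mathbf{1}-f\|^2=\sum_{u\in V}(1-f(u))^2$, which starts at $|V|\leq\kappa M$.
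A mistake $i$ replaces $f$ by $f+(R/t)g$, where $g(u(T))=\chi_iy_T$ for the free $T\in H_i$, and $g$ is 0 elsewhere.
We have $\|g\|^2\leq M$, and by~(\ref{eqmargin}),
$$
\langle g,\mathbf{1}-f\rangle=\chi_i\Big(\sum_{T\in H_i}y_T-G_i\Big)>\gamma M/2.
$$
By~(\ref{eqsmall}), the potential therefore drops by at least $\frac{R}{t}\left(\gamma M-\frac{R}{t}M\right)\geq\frac{R\gamma M}{2t}=\frac{\kappa M}{t}$.
It stays nonnegative, so $|J|\leq t$.

The edges added at one mistake are disjoint, so they raise the count of any nonempty set by at most one.
They contain no full set, so the count of a full set does not go up.
For the last claim, the pool has at most $tM$ edges, each with at most $2^p$ subsets.
\end{proof}

\paragraph{The state.}
The state $\ket{\psi_x}$ has the following parts:
\begin{itemize}
\item the advice, as a computational basis state;
\item two registers, each with one qubit of rate $\beta$ and sign $y_u$ for every $u\in V$;
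\item for every $1\leq k\leq r$ and every $Q\subseteq V$ of size $k+1$, one further qubit.
It has rate $\beta^{k+1/2}$ and sign $y_Q$ if $Q$ is full at the end of the process, and it is $\ket{0}$ otherwise.
\end{itemize}
The advice takes at most $(2en/t)^t$ values, and all rates lie between $q$ and $\beta$.
So for every distribution on $x$, a measurement in the computational basis has entropy at most
\begin{equation}\label{eqentropy}
t\log\frac{2en}{t}+2\kappa M\beta\Lambda+\sum_{k=1}^r\frac{2^ptM}{\Delta_k}\,\beta^{k+1/2}\Lambda
\ \leq\ tb+t\log\frac{es}{t}+(2\kappa+r2^p)\,tqM.
\end{equation}
Recall that $qM=Cb$. Once we have tests as in Lemma~\ref{leminfo}, dividing~(\ref{eqentropy}) by $tb$ gives $s/t=O(1+\log(s/t))$,
and this implies~(\ref{eqgoal}). It remains to construct the tests.

\paragraph{Sampling from the pool.}
The next lemma is where the bounds $\Delta_k$ are used. Put $q'=\sqrt{\beta}/(2^{r+4}t)$.

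\begin{lemma}\label{lemlink}
Let $E$ be a collection of pool edges with the same head $u$, and let $W=\bigcup_{T'\in E}T'\setminus\{u\}$.
There is a measurement on the qubits $W$ of the second register, not depending on $y$,
that selects each $T'\in E$ with probability exactly $q'$ and reports $y_{T'\setminus\{u\}}$.
With the remaining probability it reports nothing.
\end{lemma}

\begin{proof}
For $S\subseteq W$, let $\deg(S)$ be the number of halves of edges of $E$ that lie inside $S$, counted with multiplicity.
Fix $T'\in E$, with halves $A$ and $B$. Let $F$ contain each point of $W\setminus T'$ independently with probability $\beta$.
A half that meets $A$ in the set $K$ lies inside $F\cup A$ with probability at most $\beta^{r-|K|}$.
The halves with $K=\emptyset$ contribute at most $2t\beta^r\leq 2\Lambda$ to $\Exp[\deg(F\cup A)]$.
For a fixed $K$ of size $k\geq 1$ there are at most $\Delta_k\leq 2\Lambda\beta^{k-r}$ halves, because their edges all contain $K\cup\{u\}$.
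These too contribute at most $2\Lambda$. Summing over $K\subseteq A$ gives $\Exp[\deg(F\cup A)]\leq 2^{r+1}\Lambda$, and likewise for $B$.
By Markov's inequality, with probability at least $1/2$ both $F\cup A$ and $F\cup B$ have degree at most $D=2^{r+3}\Lambda$.

For every $T'\in E$ and every such $F$, list the pair $\{F\cup A,F\cup B\}$ with weight
$$
\frac{2}{D}\,\mu(F\cup A)=\frac{2}{D}\,\mu(F\cup B)=\frac{2}{D}\,\beta^r(1-\beta)^r\Pr[F].
$$
The value of this entry is $y_Ay_B=y_{T'\setminus\{u\}}$.
A set $S$ that occurs in the list occurs in at most $\deg(S)\leq D$ entries, so the hypothesis of Lemma~\ref{lempairs} holds.
The entries belonging to $T'$ have total weight at least $\beta^r/(2D)$. This is at least $q'$, because $t\geq\Lambda\beta^{1/2-r}$.
Scale their weights down to total exactly $q'$, and apply Lemma~\ref{lempairs}.
\end{proof}

\paragraph{The test for $i$.}
Read the advice. If $i\in J$, it contains the answer.
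Otherwise $\chi_iG_i\geq\gamma M/2$, and we estimate $qG_i$ by a sum $Z=\sum_{T\in H_i}Z_T$.
Everything below refers to the pool at the moment when $i$ was reached.
The \emph{partners} of a free edge $T$ are the pool edges with head $u(T)$,
and $W_T$ is the union of its partners with this head removed.
All $Z_T$ are 0 unless set otherwise.
\begin{enumerate}
\item For each blocked $T$, pick a full $Q\subseteq T$, say of size $k+1$, and consider the $2r-k$ qubits $T\setminus Q$ of the first register.
Let $A$ consist of $r$ of them, and let $B$ consist of the other $r-k$ and the qubit of $Q$.
The two products in~(\ref{eqonepair}) are $\beta^r\geq q$ and $\beta^{r-k}\beta^{k+1/2}=q$.
So we can learn $y_T$ with probability $q$. If we do, set $Z_T=y_T$.
\item For each free $T$, apply~(\ref{eqonepair}) to its halves in the first register, to learn $y_{T\setminus\{u(T)\}}$ with probability $\beta^r$.
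If this succeeds, say that $T$ is \emph{hit}.
\item Let $T$ be hit and let $T'$ be a partner of $T$. Call the pair $(T,T')$ \emph{spoiled} if $T'\setminus\{u(T)\}$ meets $W_{T''}$
for some other hit edge $T''$. If more than $4rMt^2\beta^{2r}$ pairs are spoiled, stop and reject.
\item For each hit $T$, apply Lemma~\ref{lemlink} to its unspoiled partners. If this selects $T'$, set
$$
Z_T=\lambda\,\sigma(T')\,y_{T'\setminus\{u(T)\}}\,y_{T\setminus\{u(T)\}}=\lambda\,\sigma(T')\,y_{T'}\,y_T.
$$
\item Accept if and only if $Z>0$.
\end{enumerate}
The measurements in steps 1 and 2 use disjoint sets of qubits, because the edges of $H_i$ are disjoint.
Those in step 4 do so by the definition of a spoiled pair.

\paragraph{Analysis.}
First consider step 3. There are at most $Mt$ pairs of a free edge $T$ and a partner $T'$.
The $2r$ points of $T'\setminus\{u(T)\}$ lie in at most $2rt$ pool edges, and each pool edge is a partner of at most one edge of $H_i$.
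Edges are hit independently, so a given pair is spoiled with probability at most $\beta^r\cdot 2rt\beta^r$.
By Markov's inequality, the test stops in step 3 with probability at most $1/2$.

Now compare $Z$ with an idealized sum $Z^*=\sum_TZ^*_T$. It is defined in the same way, except that step 3 is skipped and each hit edge
independently selects among \emph{all} its partners, each with probability $q'$.
This is a well-defined classical random experiment, since $tq'\leq 1$.
We can couple the two so that, whenever the test passes step 3, $Z$ equals $Z^*$ with the terms from spoiled pairs removed.

The $Z_T^*$ are independent and bounded by $\lambda$ in absolute value. Each is nonzero with probability at most $q$, because $\beta^rtq'\leq q$.
Since $\beta^rq'\lambda=qR/t$, a free edge has $\Exp[Z_T^*]=q\,f(u(T))\,y_T$. Hence $\Exp[Z^*]=qG_i$.
By~(\ref{eqtail}) we have $|Z^*-qG_i|<\gamma qM/8$, except with probability $\frac{1}{2}2^{-10b}$.

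Next condition on any set of hit edges that passes step 3.
Then $Z^*-Z$ is a sum of independent terms bounded by $\lambda$, and the expected number of nonzero terms is at most
$$
q'\cdot 4rMt^2\beta^{2r}\leq qM\cdot t\beta^r\leq\frac{\gamma qM}{8\lambda},
$$
using~(\ref{eqsmall}). Its mean is therefore at most $\gamma qM/8$ in absolute value.
By~(\ref{eqtail}) we have $|Z^*-Z|<\gamma qM/4$, except with probability $\frac{1}{2}2^{-10b}$.

Since $\chi_i\,qG_i\geq\gamma qM/2$, the probability that the test passes step 3 and then answers wrongly is at most $2^{-10b}$.
So it accepts with probability at most $2^{-10b}$ if $x_i=0$, and with probability at least $1/2-2^{-10b}\geq 1/4$ if $x_i=1$.
This is what Lemma~\ref{leminfo} asks for, and Theorem~\ref{thlower} is proved.

\subsection{Arbitrary noise rates}\label{ssecallnoise}

Theorem~\ref{thlownoise} turns a structure with a small noise rate into one with a constant noise rate, for smaller sets from a much larger universe.
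Since Theorem~\ref{thlower} has the right dependence on the universe size, this extends it to all $\delta$.
From now on, constants depend only on $p$ and $\eps$.

\begin{theorem}\label{thlower2}
Fix $p\geq 2$ and $\eps<1/2$. There is a $c>0$ such that, for all $s\leq n$ and $\delta\leq 1$ with $\delta s\geq 2$,
every $(p,\delta,\eps)$-error-correcting data structure for $s$-out-of-$n$ {\sc Membership} has length
$$
N\geq c\,2^{c\delta s}\,sb\quad\mbox{if }p=2,\qquad\qquad
N\geq\frac{c\,b}{\delta}\left(\frac{\delta s}{\log(\delta s)}\right)^{p/(p-2)}\quad\mbox{if }p\geq 3.
$$
\end{theorem}

\begin{proof}
If $\delta s$ is bounded, both claims follow from~(\ref{eqcount}). So assume $\delta s$ is large, and put
$$
\eta=\frac{1/2-\eps}{4},\quad d=\left\lceil\frac{12}{\eta\delta}\right\rceil,\quad a=\left\lfloor\frac{n}{d}\right\rfloor,\quad
s'=\left\lfloor\frac{\eta s}{48d}\right\rfloor,\quad b'=\left\lfloor\frac{b}{\delta}\right\rfloor,\quad n'=2^{b'-1}s'.
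$$
Then $s'=\Theta(\delta s)$ and $b'=\log(2n'/s')$.
We have $a\geq n/(2d)\geq(24s'/\eta)(n/s)$, and hence $d\log(\eta a/(12s'))\geq db\geq 12b'/\eta$.
So $(a,d)$ is admissible for $(s',n',\eta)$.
Since $s'd\leq s$ and $ad\leq n$, the given structure also solves $s'd$-out-of-$ad$ {\sc Membership}.
As $\delta d\geq 1$, Theorem~\ref{thlownoise} turns it into a $(p,\eta^2/4^{p+2},\eps+2\eta)$-error-correcting data structure
of length at most $2N$ for $s'$-out-of-$n'$ {\sc Membership}. Now apply Theorem~\ref{thlower}.
For $p\geq 3$ this gives the claim directly.
For $p=2$ it gives $N=\Omega(2^{\Omega(\delta s)}\,sb/(\delta s))$, and the factor $1/(\delta s)$ is absorbed by halving the constant in the exponent.
\end{proof}

The bound for LDCs mentioned in the introduction is the case $s=n$. For two probes we can match the lower bound.

\begin{theorem}\label{thtwo}
Fix $\eps\in(0,1/2)$. There are $c,c'>0$ such that, for all $1\leq s\leq n$ and $0\leq\delta\leq\eps/3$,
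the minimal length $N$ of a $(2,\delta,\eps)$-error-correcting data structure for $s$-out-of-$n$ {\sc Membership} satisfies
$$
c\,2^{c\delta s}\,s\log(2n/s)\leq N\leq c'\,2^{c'\delta s}\,s\log(2n/s).
$$
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thlower2} if $\delta s\geq 2$, and~(\ref{eqcount}) otherwise.
For the upper bound, let $\eta=\eps/3$ and $a=\ceil{24s/\eta}$, and let $g$ be the largest integer in $[a]$ with $g\delta\leq\eps/3$.
Either $g=a$ or $g\geq\eps/(6\delta)$, so $\ceil{a/g}=O(1+\delta s)$.
Cut an $a$-bit message into $g$ pieces, padded to $\ceil{a/g}$ bits each, and encode every piece with the Hadamard code.
The Hadamard decoder makes two probes, each uniformly distributed within the encoding of one piece.
So this code has error profile $(0,2g)$, and its length is at most $a\,2^{O(1+\delta s)}$.
Theorem~\ref{throws} gives the claimed length, with error probability at most $\eta+2g\delta\leq\eps$.
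\end{proof}

\section{Future work}\label{secfuture}

We leave the following questions open.
\begin{itemize}
\item Is $\MEM(p,s,n)=\Omega(\LDC(p,\Omega(s))\log(2n/s))$ for every constant $p\geq 3$?
By Theorem~\ref{thlownoise}, this would imply a direct sum theorem for locally decodable codes:
a code for $\Theta(sb)$ bits at noise rate $1/b$ could never be much shorter than $b$ separate codes for $\Omega(s)$ bits at a constant noise rate.
Theorem~\ref{thlower2} shows that the known lower bounds scale in this way, but we cannot show it for the optimal length itself.
A sufficiently short low-noise code would give a data structure that beats the product.
\item We treated $\eps$ and $p$ as constants in the lower bounds. What is the optimal 2-probe length when $\eps$ tends to $0$ or to $1/2$?
And how many probes are needed for length $O(s\log n)$ when $n$ is huge compared to $s$? By Theorem~\ref{thlower}, no constant number suffices.
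\item The functions $h_k$ in Section~\ref{secupper} are chosen at random. Can the same lengths be achieved by explicit constructions?
\end{itemize}

\begin{thebibliography}{AGKM23}

\bibitem[Aar05]{aaronson}
S.~Aaronson.
\newblock Limitations of quantum advice and one-way communication.
\newblock {\em Theory of Computing}, 1:1--28, 2005.

\bibitem[AGKM23]{agkm}
O.~Alrabiah, V.~Guruswami, P.~K. Kothari, and P.~Manohar.
\newblock A near-cubic lower bound for 3-query locally decodable codes from semirandom {CSP} refutation.
\newblock In {\em Proceedings of 55th ACM STOC}, pages 1438--1448, 2023.

\bibitem[AL14]{al}
J.~M. Arrazola and N.~L{\"u}tkenhaus.
\newblock Quantum fingerprinting with coherent states and a constant mean number of photons.
\newblock {\em Physical Review A}, 89:062305, 2014.

\bibitem[BHKL24]{bhkl}
A.~Basu, J.-T. Hsieh, P.~K. Kothari, and A.~D. Lin.
\newblock Improved lower bounds for all odd-query locally decodable codes.
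\newblock arXiv:2411.14361, 2024.

\bibitem[BMRV02]{bmrv}
H.~Buhrman, P.~B. Miltersen, J.~Radhakrishnan, and S.~Venkatesh.
\newblock Are bitvectors optimal?
\newblock {\em SIAM Journal on Computing}, 31(6):1723--1744, 2002.

\bibitem[BPP26]{bpp}
M.~Ball, V.~Podolskii, and M.~Prior.
\newblock Quasipolynomial-size private simultaneous messages, improved {PIR} and {LDC}.
\newblock arXiv:2612.15483, 2026.

\bibitem[CGW09]{cgw}
V.~Chen, E.~Grigorescu, and R.~{de} Wolf.
\newblock Efficient and error-correcting data structures for membership and polynomial evaluation.
\newblock arXiv:0909.3696, 2009.

\bibitem[Efr12]{efremenko}
K.~Efremenko.
\newblock 3-query locally decodable codes of subexponential length.
\newblock {\em SIAM Journal on Computing}, 41(6):1694--1703, 2012.

\bibitem[FW95]{fw}
S.~Floyd and M.~Warmuth.
\newblock Sample compression, learnability, and the {V}apnik-{C}hervonenkis dimension.
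\newblock {\em Machine Learning}, 21(3):269--304, 1995.

\bibitem[JM24]{jm}
O.~Janzer and P.~Manohar.
\newblock A $k^{q/(q-2)}$ lower bound for odd query locally decodable codes from bipartite {K}ikuchi graphs.
\newblock arXiv:2411.14276, 2024.

\bibitem[KMRS17]{kmrs}
S.~Kopparty, O.~Meir, N.~Ron-Zewi, and S.~Saraf.
\newblock High-rate locally correctable and locally testable codes with sub-polynomial query complexity.
\newblock {\em Journal of the ACM}, 64(2), 2017.

\bibitem[KT00]{kt}
J.~Katz and L.~Trevisan.
\newblock On the efficiency of local decoding procedures for error-correcting codes.
\newblock In {\em Proceedings of 32nd ACM STOC}, pages 80--86, 2000.

\bibitem[KW04]{kw}
I.~Kerenidis and R.~{de} Wolf.
\newblock Exponential lower bound for 2-query locally decodable codes via a quantum argument.
\newblock {\em Journal of Computer and System Sciences}, 69(3):395--420, 2004.

\bibitem[Nay99]{nayak}
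A.~Nayak.
\newblock Optimal lower bounds for quantum automata and random access codes.
\newblock In {\em Proceedings of 40th IEEE FOCS}, pages 369--376, 1999.

\bibitem[NC00]{nc}
M.~A. Nielsen and I.~L. Chuang.
\newblock {\em Quantum Computation and Quantum Information}.
\newblock Cambridge University Press, 2000.

\bibitem[Nov62]{novikoff}
A.~B.~J. Novikoff.
\newblock On convergence proofs on perceptrons.
\newblock In {\em Proceedings of the Symposium on the Mathematical Theory of Automata}, pages 615--622, 1962.

\bibitem[Wol09]{wolf}
R.~{de} Wolf.
\newblock Error-correcting data structures.
\newblock In {\em Proceedings of 26th STACS}, 2009.
\newblock arXiv:0802.1471.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lemtable}}\label{apptable}

For $U\subseteq[2n]$, let $\Gamma(U)=\{(k,h_k(i)):k\in[d],\,i\in U\}$ be the set of cells owned by members of $U$.
We first show that with probability at least $9/10$,
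\begin{equation}\label{eqexpand}
|\Gamma(U)|>(1-\eta/2)\,d\,|U|\qquad\mbox{whenever }1\leq|U|\leq 2s.
\end{equation}
Put $\theta=12s/(\eta a)\leq 1/2$. Admissibility gives $\eta d/2\geq 1$ and $\theta^{\eta d/2}\leq 2^{-6b}$.
Fix $U$ of size $m\leq 2s$, and reveal its $dm$ cells one at a time. Each repeats an earlier cell with conditional probability at most $m/a$.
If~(\ref{eqexpand}) fails for $U$, there are at least $j=\ceil{\eta dm/2}$ repeats. This has probability at most
$$
\binom{dm}{j}\left(\frac{m}{a}\right)^j\leq\left(\frac{2em}{\eta a}\right)^j\leq\left(\frac{m\theta}{2s}\right)^{\eta dm/2}
\leq\left(\frac{m}{2s}\,2^{-6b}\right)^m.
$$
There are at most $(2en/m)^m$ sets of size $m$, and $(en/s)2^{-6b}\leq 2^{1-5b}\leq 1/16$.
So~(\ref{eqexpand}) fails with probability at most $\sum_{m\geq 1}16^{-m}<1/10$.

Now assume~(\ref{eqexpand}), and let $S$ be the support of $x$. If $S$ is empty, take $w=0$.
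Otherwise start with $U=S$. As long as some $i\notin U$ has more than $\eta d$ of its cells in $\Gamma(U)$, add it to $U$.
If $U$ reached size $2|S|$, we would have $|\Gamma(U)|\leq d|S|+(1-\eta)d|S|$, contradicting~(\ref{eqexpand}).
So the process ends with $|U|<2s$.

For every nonempty $U'\subseteq U$, at least $2|\Gamma(U')|-d|U'|>(1-\eta)d|U'|$ cells are owned by exactly one member of $U'$.
Hence some member of $U'$ owns at least $(1-\eta)d$ cells that no other member owns.
Starting from $U'=U$, repeatedly assign such a member those cells and remove it.
This assigns to each $i\in U$ at least $(1-\eta)d$ of its own cells, and no cell is assigned twice.
Write $x_i$ in the cells assigned to $i$, and 0 in all other cells.
The resulting table has weight at most $sd$, and it has the required property for all $i\in U$.
An index $i\notin U$ has $x_i=0$ and has at most $\eta d$ cells in $\Gamma(U)$, so the property holds for it as well.

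\section{Proof of Lemma~\ref{lemnormal}}\label{appnormal}

Write stored words as $z\in\{\pm1\}^N$, and let the decoder output $+1$ for members and $-1$ for non-members.
Put
$$
P=2^p,\qquad\gamma=\frac{1/2-\eps}{P},\qquad M=\left\lceil\frac{24}{\gamma^2}\right\rceil N,\qquad K=\left\lceil\frac{8p^2M}{\gamma\delta N}\right\rceil.
$$
Note that $K$ is a constant. Fix a query $i$, and let $g(z)$ be the expected output of its decoder on the word $z$.
Then $\chi_i\,g(z)\geq 1-2\eps=2P\gamma$ for every $z$ within distance $\delta N$ of $\phi(x)$.

\paragraph{Removing heavy positions.}
A decision tree of depth at most $p$ has at most $P$ leaves, and the indicator of each leaf is a product of at most $p$ factors $(1\pm z_u)/2$.
Hence $g(z)=\sum_{|T|\leq p}c_Tz_T$ with $\sum_T|c_T|\leq P$.
Call a position $u$ \emph{heavy} if $\sum_{T\ni u}|c_T|>pP/(\delta N)$. At most $\delta N$ positions are heavy.
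Let $g'$ be $g$ with all monomials that contain a heavy position deleted.
Then $g'(z)$ is the average of $g$ over all ways of resetting the heavy positions of $z$.
So $\chi_i\,g'(\phi(x))\geq 2P\gamma$ for every $x$.

\paragraph{Sampling monomials.}
Define a random signed monomial as follows. For each term $c_Tz_T$ of $g'$, it equals $\mathrm{sign}(c_T)z_T$ with probability $|c_T|/P$.
The remaining probability is split equally between the constants $+1$ and $-1$.
Its expectation is $g'(z)/P$, and it contains any given variable with probability at most $p/(\delta N)$.
Draw $M$ independent samples.
By Hoeffding's inequality and a union bound, their average is within $\gamma/2$ of $g'(z)/P$ for all $z$ simultaneously,
except with probability $2^N\cdot 2e^{-\gamma^2M/8}<1/4$.

Call a sample \emph{crowded} if it shares a variable with at least $K$ other samples.
In expectation, a sample shares a variable with at most $p^2M/(\delta N)$ others, so it is crowded with probability at most $\gamma/8$.
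With probability at least $1/2$, therefore, at most $\gamma M/4$ samples are crowded.
Fix a choice of samples with both properties, and replace the crowded ones by the constant $1$.
This changes the average by at most $\gamma/2$.
We now have $M$ signed monomials of degree at most $p$, with every variable occurring in at most $K$ of them.
For every $x$, their average at $\phi(x)$, multiplied by $\chi_i$, is at least $2\gamma-\gamma/2-\gamma/2=\gamma$.

\paragraph{Making the monomials disjoint.}
For $z=\phi(x)$, let $y(x)$ consist of $K$ copies of each of $z_u$ and $-z_u$ for all $u\in[N]$,
followed by $pM$ copies of each of $+1$ and $-1$.
This string does not depend on $i$, and its length is at most $\kappa M$ for $\kappa=2K+2p$.
Each of our $M$ monomials can be written as a product of exactly $p$ entries of $y(x)$: absorb its sign into one factor, and pad with entries $+1$.
There are enough copies to do this without using any position twice.
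Let $H_i$ consist of the resulting $M$ sets of positions. Then~(\ref{eqmargin}) holds.

\end{document}
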